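\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\D}{{\sf D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}

\begin{document}

\title{Moment-preserving deformations of Jordan domains, the inverse potential problem and conformal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Jordan domain can be deformed continuously while all its harmonic moments stay constant. Such deformations exist arbitrarily close to every Jordan curve, and they approximate any motion of a density with values in $[0,1]$ and constant moments. Thus local uniqueness fails in the inverse potential problem for Jordan domains. In the opposite direction, we prove that a moment-preserving deformation of arbitrary Jordan curves is trivial if it is H\"older continuous in time with an exponent greater than $1/2$. Both results hold for any positive real-analytic background density.
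\end{abstract}

\tableofcontents

\section{Introduction}

Let $\D$ be the interior of a Jordan curve surrounding the origin and let $\sigma>0$ be a density in the plane. The harmonic moments of $\D$ are
\begin{equation}\label{moments}
t_0=\frac1\pi\iint_{\D}\sigma\,d^2z,\qquad
t_k=-\frac1{\pi k}\iint_{\C\setminus\D}z^{-k}\sigma\,d^2z,\qquad
v_k=\frac1\pi\iint_{\D}z^k\sigma\,d^2z,\qquad k\ge1 .
\end{equation}
We will only compare the moments of two domains, so divergences at $0$ and $\infty$ play no role. The inverse potential problem asks to recover $\D$ from its \emph{exterior moments} $t_0,t_1,t_2,\dots$ or from its \emph{interior moments} $t_0,v_1,v_2,\dots$. The exterior moments are also the times of the dispersionless 2D Toda hierarchy \cite{MWWZ,WZ,Z}. Natanzon and Zabrodin \cite{NZ} expanded the corresponding tau-function, for axially symmetric $\sigma$, in a series in these times, in order to reconstruct a domain and its conformal map from the moments.

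Globally, the moments do not determine the domain. Novikov \cite{Nov} proved uniqueness for domains of constant density that are star-shaped with respect to a common point, but Sakai \cite{Sak} found two Jordan domains with equal moments. Recently Lazebnik and Lundberg \cite{LL} found such a pair among polynomial images of the disk, and a pair whose potentials agree in the whole common exterior.

The theory therefore rests on \emph{local} uniqueness: a deformation of a simply-connected domain that preserves the moments is trivial. This is Proposition 4.1 of \cite{NZ}, which follows \cite{EV,KMZ}; see \cite{Ch,RW} for local solvability. The known proofs differentiate the moments or use the implicit function theorem, and need a regular boundary. Continuous families with constant moments are known for multiply-connected domains \cite{Gus}. To our knowledge none has been found among Jordan domains. The subject of this paper is whether one exists.

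In Section 2 we extend local uniqueness to arbitrary Jordan curves. We prove that if the moments are preserved and the curve moves by at most $\delta$, then the potential changes by at most ${\rm const}\cdot\delta^2$ in the whole plane (Theorem \ref{quadratic}). Hence a moment-preserving deformation that is H\"older continuous in time with exponent greater than $1/2$ is trivial. Nothing is assumed about the regularity of the individual curves.

In Sections 3 and 4 we construct deformations that are continuous in time and non-trivial. We first relax the problem by allowing the domain to be only partly filled. The missing mass is then replaced by thin empty fingers that grow from the boundary. The potential in a finger cannot change with time, so the fingers are constantly withdrawn and replaced by new ones, which lie on other sheets of a Riemann surface. The procedure is repeated on smaller and smaller scales.

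The plan of relaxing a problem and removing the defect step by step is that of convex integration \cite{Nash,DS}. It has been applied to the two-phase Muskat problem \cite{CCF}, where the fluids mix. Here the interface has to remain a single Jordan curve. Cutting a thin channel and restoring the moments by local solvability is used, for one domain, in \cite{LL}.

In Section 5 we obtain the main results. Every weakly continuous family of densities $0\le\rho_t\le1$ with constant moments is a limit of moment-preserving deformations of Jordan domains (Theorem \ref{hprinciple}). Every uniform neighbourhood of every Jordan curve contains a non-trivial moment-preserving deformation (Theorem \ref{dense}). So, in the uniform topology, the moments are local coordinates near no curve, not even near the circle. We also show that the tau-function can vary while all the Toda times are fixed. The curves we construct have zero area. We do not know whether non-trivial deformations can be H\"older continuous in time with an exponent at most $1/2$.

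\section{Rigidity of moment-preserving deformations}

\subsection{Deformations and their potentials}

Throughout, $\sigma$ is positive and real-analytic in $\C^*=\C\setminus\{0\}$. We put $dm=\sigma\,d^2z$ and call $|E|=m(E)$ the area of $E$.

A \emph{deformation} is a continuous map $(t,\theta)\mapsto\gamma_t(\theta)$ from $[0,1]\times S^1$ to $\C^*$ such that each $\gamma_t$ is a Jordan curve surrounding $0$. Let $\D_t$ be its interior. The deformation is \emph{trivial} if $\D_t=\D_0$ for all $t$. It \emph{preserves the interior moments} if
\begin{equation}\label{preserve}
\int(\one_{\D_t}-\one_{\D_0})\,z^k\,dm=0
\end{equation}
for all $t$ and all integers $k\ge0$. It \emph{preserves the exterior moments} if (\ref{preserve}) holds for all $k\le0$.

The inversion $z\mapsto1/z$ exchanges the two sides of the curves and the two kinds of moments, and replaces $\sigma$ by $|z|^{-4}\sigma(1/z)$. So all proofs will be given for interior moments. We may then alter $\sigma$ inside a small closed disk ${\sf B}$ about the origin, which all curves will avoid, so that it becomes smooth and positive in $\C$.

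In this section $u_t$ denotes the potential
$$u_t(z)=\frac1{2\pi}\int_{\D_t}\log|z-\zeta|\,dm(\zeta).$$
The arguments of this section remain valid if $\D_t$ is replaced by $\overline{\D}_t$ here and in (\ref{preserve}). This covers curves of positive area under either convention.

\begin{lemma}\label{static}
If the interior moments are preserved, then $u_t(z)$ is locally independent of $t$ on the open set $\{(t,z):z\notin\overline{\D}_t\}$.
\end{lemma}

\begin{proof}
By (\ref{preserve}) all the $u_t$ coincide near $\infty$. If $z\notin\overline{\D}_s$, choose a connected open set that contains $z$ and a neighbourhood of $\infty$ and whose closure misses $\overline{\D}_s$. For $t$ near $s$ both $u_t$ and $u_s$ are harmonic in this set, so they coincide there.
\end{proof}

\subsection{The quadratic estimate}

For $s<t$ put
$$\delta(s,t)=\max\{|\gamma_\tau(\theta)-\gamma_{\tau'}(\theta)|:\ \theta\in S^1,\ s\le\tau,\tau'\le t\}.$$

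\begin{theorem}\label{quadratic}
If a deformation preserves the interior moments, then
\begin{equation}\label{quad}
\sup_{\C}|u_t-u_s|\le CM\,\delta(s,t)^2,
\end{equation}
where $M$ is the maximum of $\sigma$ on the union of the curves and $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $\delta=\delta(s,t)>0$ and $\varphi_\tau=u_\tau-u_s$. Let $A$ and $B$ be the suprema of $|\varphi_\tau|$ and $|\nabla\varphi_\tau|$ over $\C$ and over $\tau\in[s,t]$. Since $|\Delta\varphi_\tau|\le M$, the interior gradient estimate gives $B\le C(A/r+Mr)$ for every $r>0$. Thus $B^2\le CMA$, and it is enough to prove
\begin{equation}\label{AB}
A\le37\,\delta B.
\end{equation}
We estimate $\varphi_t$; the argument for the other $\varphi_\tau$ is the same. This function vanishes near $\infty$ and is harmonic outside the closed $\delta$-neighbourhood of $\gamma_s$. By the maximum principle it suffices to show that $|\varphi_t(z_0)|\le36\delta B$ at each point $z_0=\gamma_s(\theta_0)$.

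If $\gamma_s$ stays within $10\delta$ of $z_0$, then $\varphi_t$ vanishes for $|z-z_0|\ge11\delta$ and we are done. Otherwise let $\theta_1$ be the first value after $\theta_0$ with $|\gamma_s(\theta_1)-z_0|=10\delta$. Take Cartesian coordinates $(x,y)$ in which $z_0=(0,0)$ and $\gamma_s(\theta_1)=(10\delta,0)$.

We push the curves slightly outwards. Let $f_\tau$ be the normalized conformal map of $\{|w|>1\}$ onto the exterior of $\gamma_\tau$. By Rad\'o's theorem \cite[Theorem 2.11]{Pom}, uniform convergence of Jordan curves implies uniform convergence of their conformal maps. So $f_\tau(w)$ is jointly continuous for $|w|\ge1$. For $r>1$ close to $1$ the continuous map
$$G(\theta,\tau)=f_\tau\bigl(r f_\tau^{-1}(\gamma_\tau(\theta))\bigr)$$
satisfies $G(\theta,\tau)\notin\overline{\D}_\tau$ and $|G(\theta,\tau)-\gamma_s(\theta)|\le2\delta$.

The closed set $\{x\circ G=5\delta\}$ separates the sides $\theta=\theta_0$ and $\theta=\theta_1$ of the rectangle $[\theta_0,\theta_1]\times[s,t]$. Hence it contains a continuum $K$ that meets the sides $\tau=s$ and $\tau=t$. The image $I=G(K)$ is a segment (possibly a point) of the line $x=5\delta$, within $12\delta$ of $z_0$.

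To $(\theta,\tau)\in K$ assign the germ at $G(\theta,\tau)$ of the restriction of $u_\tau$ to this line. These germs are real-analytic. By Lemma \ref{static} and the connectedness of $K$, they are analytic continuations of one another along the line. Continuation along a line is single-valued, so they are the germs of one function $g$, analytic near $I$.

Near any point of $I$ the function $g-u_s$ equals some $\varphi_\tau$, so its derivative is at most $B$ in absolute value. It vanishes at the image of a point of $K$ with $\tau=s$, and equals $\varphi_t$ at the image $z_1$ of a point with $\tau=t$. Therefore $|\varphi_t(z_1)|\le24\delta B$ and $|\varphi_t(z_0)|\le36\delta B$.
\end{proof}

\begin{corollary}\label{rigid}
Let a deformation preserve the interior or the exterior moments. Suppose that $\sum_i\delta(s_i,s_{i+1})^2$ can be made arbitrarily small by the choice of a partition $\{s_i\}$ of $[0,1]$. Then the deformation is trivial. In particular, this is so if
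$$|\gamma_t(\theta)-\gamma_s(\theta)|\le{\rm const}\,|t-s|^\alpha,\qquad\alpha>1/2 .$$
\end{corollary}

\begin{proof}
The hypothesis on $\delta$ is invariant under inversion, so we consider interior moments. Summing (\ref{quad}) gives $u_t=u_0$. Applying the Laplacian, we see that $\D_t$ and $\D_0$ differ by a null set. Then each lies in the closure of the other. A Jordan domain is the interior of its closure, so $\D_t=\D_0$.
\end{proof}

\section{Relaxed deformations}

In Sections 3 and 4 the time $t$ runs over a circle $\T$. We put $L=\sigma^{-1}\Delta$ and take gradients in the metric $\sigma|dz|^2$, so that $L(f^2)=2fLf+2|\nabla f|^2$. The \emph{potential} of a function $\mu$ is the logarithmic potential $P$ of $\mu\,dm$, with $LP=\mu$. We fix a smooth function $U$ with $LU=1$.

The words ``smooth'', ``small'' and ``close'' refer to the $C^\infty$ topology in all variables including $t$, unless another topology is named. When the curves undergo a small change, auxiliary objects attached to them are carried along by diffeomorphisms that are close to the identity and supported near the curves. We also fix a metric for the weak-$*$ topology on measurable functions $\C\to[0,1]$. The words ``weakly close'' refer to this metric, uniformly in $t$.

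\subsection{Definition and stability}

A \emph{relaxed deformation} consists of the following data.
\begin{itemize}
\item A Riemann surface $S$ with a locally biholomorphic map $\pi:S\to\C$, and a real harmonic function $H$ on $S$.
\item A smooth family of loops $\tilde\gamma_t$ in $S$ whose projections $\gamma_t$ are smooth embeddings, bounding domains $\D_t\supset{\sf B}$. By means of the lift $\tilde\gamma_t$ we regard $H$ as a function near $\p\D_t$.
\item A smooth family of functions $u_t$ on $\overline{\D}_t$ such that
\begin{equation}\label{relaxed}
Lu_t=1-\mu_t,\quad 0\le\mu_t<1\ \text{ on }\overline{\D}_t,\qquad
u_t=H,\quad\nabla u_t=\nabla H\ \text{ on }\p\D_t .
\end{equation}
\end{itemize}
We call $\rho_t=(1-\mu_t)\one_{\D_t}$ the \emph{density} and $a(t)=\int_{\D_t}\mu_t\,dm$ the \emph{defect}. The union of all the loops $\tilde\gamma_t$ is a compact set $R\subset S$. A relaxed deformation is \emph{coated} if $\mu$ vanishes near $\{(t,z):z\in\p\D_t\}$.

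For a harmonic polynomial $g$, Green's formula gives
\begin{equation}\label{green}
\int g\,\rho_t\,dm=\oint_{\tilde\gamma_t}(g*dH-H*dg),
\end{equation}
the curves being oriented counterclockwise. The form on the right is closed on $S$. So \emph{the interior moments of $\rho_t$ do not depend on $t$}.

We need local solvability of the inverse potential problem, with parameters. Results of this kind are due to Cherednichenko \cite{Ch} and to Ross and Witt Nystr\"om \cite{RW}. We include a proof of the version we use. Let $V$ be a smooth real function with $\Delta V>0$ near the boundary of a smooth Jordan domain $\D\ni0$. Say that $(\D,g)$ \emph{solves the problem for $V$} if $g\in C^\infty(\overline\D)$ is harmonic and $V+g$ vanishes on $\p\D$ together with its gradient.

\begin{lemma}\label{stability}
Let $(\D_t,g_t)$ be a smooth family of solutions for $V_t$, $t\in\T$. For every family $V'_t$ sufficiently close to $V_t$ there is a smooth family of solutions $(\D'_t,g'_t)$, which tends to $(\D_t,g_t)$ as $V'\to V$. It depends smoothly on any additional parameter on which $V'$ depends smoothly.
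\end{lemma}

\begin{proof}
Let $f_t$ map the unit disk conformally onto $\D_t$, with $f_t(0)=0$ and $\p_wf_t(0)>0$. We look for a nearby map $f$ with the same normalization, a holomorphic function $\phi$ in the disk and a real number $c$ such that
\begin{equation}\label{RH}
(\p_z V'_t)\circ f+\phi+\frac{ic}{f}=0\qquad\text{on }|w|=1 .
\end{equation}
Here $f$ and $\phi$ have boundary values in $C^{l,1/2}$, $l\ge3$. The left side is a smooth map of $(t,f,\phi,c)$ into $C^{l,1/2}(S^1,\C)$. For $V'=V$ we have the solution $f=f_t$, $\phi=(\p_zg_t)\circ f_t$, $c=0$.

Let us linearize there. Write $\dot f=wf_wk$, where $k$ is holomorphic and $k(0)$ is real, and put $\psi=\dot\phi-(\p_z^2g_t)\dot f$. On the boundary the Hessian of $V+g$ is $\Delta V\,\nu\otimes\nu$, where $\nu=wf_w/|f_w|$ is the unit normal. After multiplication by $wf_w$ the linearized expression becomes
$$\tfrac12\,\Delta V\,|f_w|^2\,{\rm Re}\,k+wf_w\,\psi+i\dot c\,\frac{wf_w}{f}.$$
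The first term is real. The second is an arbitrary holomorphic function vanishing at $0$, and the third has mean value $i\dot c$. So the imaginary part of a prescribed right side determines $\dot c$ and $\psi$, and then its real part determines $k$. The linearization is an isomorphism, and the implicit function theorem solves (\ref{RH}).

Integrate (\ref{RH}) against $df$ and take the real part. Since $V'$ is single-valued, we get $c=0$. Let $g'$ be the real harmonic function with $\p_zg'=\phi\circ f^{-1}$. Then $V'+g'$ has zero gradient on the new curve, and vanishes there after a constant is added to $g'$.

A $C^1$ free boundary that carries zero Cauchy data of a solution, $C^2$ up to the boundary, of a Poisson equation with smooth positive right side is smooth \cite{KN}. Hence $f$ and $\phi$ are smooth. The linearization at the new solution is an isomorphism for every $l$, by the same computation, and this gives smoothness in the parameters. Convergence in each $C^{l,1/2}$ follows from the implicit function theorem and local uniqueness.
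\end{proof}

\begin{lemma}\label{perturb}
{\rm (a)} Let the function $\mu_t$ of a relaxed deformation be the restriction of a smooth compactly supported function $\C\to[0,1)$. Let $\mu'_t$ be another such family and let $H'$ be harmonic in a fixed neighbourhood of $R$. Suppose that $H'-H$ is small there, and that the potential of $\mu'_t-\mu_t$ is small in a fixed neighbourhood of the curves. Then $H'$ and $\mu'$ belong to a relaxed deformation with nearby curves. If $\mu'$ is close to $\mu$, then $u'$ is close to $u$.

{\rm (b)} A relaxed deformation with $a(t)>0$ for all $t$ can be approximated by coated ones, so that the curves are close, the densities are close in $L^1$, and the new $\mu$ is supported in an arbitrarily small neighbourhood of the old support.
\end{lemma}

\begin{proof}
(a) Let $P$ and $P'$ be the potentials of $\mu$ and $\mu'$. The pair $(\D,\,u-U+P)$ solves the problem for $U-P-H$. Apply Lemma \ref{stability} to $U-P'-H'$ and put $u'=U-P'+g'$.

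(b) Let $P$ be the potential of $\mu\one_\D$. It is $C^1$, and smooth up to $\p\D$ from each side. Let $\tilde P$ be a smooth extension of $P$ from the outside. Then $(\D,\,u-U+P)$ solves the problem for $U-\tilde P-H$. Let $(\D^\e,g^\e)$ be the solution for $U-(1+\e)\tilde P-H$.

Differentiate the boundary conditions at $\e=0$. If $\dot n$ is the outward velocity of the boundary, then, with Euclidean normals,
$$\dot g-P=0,\qquad\p_n(\dot g-P)+\sigma\dot n=0\qquad\text{on }\p\D .$$
The function $\dot g-P$ is superharmonic and not harmonic, so $\dot n>0$ by Hopf's lemma. Thus $\D^\e\supset\overline\D$ for small $\e>0$, and $\tilde P=P$ near $\p\D^\e$. Convolve $P$ with a narrow smooth non-negative radial kernel of mass $1$. The result $P^\e$ equals $P$ near $\p\D^\e$, and $U-(1+\e)P^\e+g^\e$ has all the required properties.
\end{proof}

\subsection{Ports}

New sheets can be attached to $S$ only at the edge of $R$. We need the curves to touch this edge in a way that survives perturbations.

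A \emph{port} is a closed rectangle in $S$, with smooth coordinates $(\xi,\eta)$, on which $\pi$ is injective and which has the following property. For each $\xi$, consider all pairs $(t,\theta)$ for which $\tilde\gamma_t(\theta)$ lies on the vertical segment with abscissa $\xi$. The maximum of $\eta$ over these pairs is attained at exactly one pair $(t(\xi),\theta(\xi))$, and not at an end of the segment. Near this pair the curves are graphs $\eta=b(\xi,t)$, with $\D_t$ above the graph, and
$$b_{tt}<0,\qquad t'(\xi)>0 .$$
The maxima form a smooth arc, the envelope of the curves, and inside the rectangle $R$ lies on or below this arc. The curve $\gamma_t$ touches the envelope at a moving point $p(t)$. We say that the port is \emph{open} during the interior of the range of $t(\xi)$. By the implicit function theorem a port persists under small changes of the curves, after an arbitrarily small reduction of the range of $\xi$.

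\begin{lemma}\label{ports}
Suppose that during an open time interval $J$ the loops $\tilde\gamma_t$ contain a fixed arc on which $\mu_t>0$. Suppose also that near this arc $R$ has no points strictly on the side of $\D_t$. Then an arbitrarily small modification, localized near any given interior point of the arc, creates a port that is open during a given compact subinterval of $J$.
\end{lemma}

\begin{proof}
Near the given point choose coordinates in which the arc is $\eta=0$ and $\xi$ runs over an interval much longer than $J$. Replace the arc by the graph $\eta=\e\chi(t)\beta(\xi-t)$. Here $\chi$ is a cutoff supported in $J$ and equal to $1$ near the given subinterval, and $\beta\ge0$ is a bump function with a unique non-degenerate maximum at $0$. Replace $u_t$ by $H+(u_t-H)\circ T_t$, where $T_t$ maps the new domain to the old one, is close to the identity and is supported where $\mu_t>0$. For small $\e$ the strict inequalities $0<\mu_t<1$ are preserved there. The maximum for a given $\xi$ is attained at $t=\xi$.
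\end{proof}

\subsection{Cells and rooms}

A \emph{cell} consists of a compact time interval $J$, a port open during $J$, and a smooth family of embeddings
$$\Phi_t:[0,1]^2\to\overline{\D}_t\setminus{\sf B},\qquad t\in J,$$
with images $Q_t$. We require that $Q_t\cap\p\D_t$ be the image of the bottom side, called the \emph{base}, and that $p(t)$ be an interior point of the base. A relaxed deformation is \emph{covered} if it is equipped with finitely many cells that are disjoint in $\T\times\C$, have disjoint ports, and whose interiors in $\T\times\C$ cover $\supp\mu$. A covered deformation is coated.

It is easier to produce a looser object. A \emph{room} is a continuous family of Jordan domains $\Omega_t\subset\D_t\setminus{\sf B}$, defined during a compact time interval, together with an open port such that $\Omega_t$ coincides with $\D_t$ near $p(t)$.

Any compact subset of the interior of a room lies in the interior of a cell which is contained in the room apart from its base, and the base can be arbitrarily short. Indeed, map the unit disk conformally onto $\Omega_t$, continuously in $t$ and with $1\mapsto p(t)$. Take the image of a large concentric disk joined to $1$ by a thin strip, and smooth this family in $t$.

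\begin{lemma}\label{cover}
Let a coated deformation be given with finitely many rooms, whose ports are disjoint. Suppose that, except at finitely many times, the rooms present at time $t$ are disjoint, and together with finitely many smoothly moving arcs (\emph{walls}) they cover $\supp\mu_t$. Suppose that rooms begin and end only in the following ways.
\begin{itemize}
\item A room whose closure misses $\supp\mu$ appears or disappears.
\item A room is replaced by one or several rooms, with new ports, obtained from it by successive crosscuts along walls; or the reverse happens. The rooms involved and the crosscuts extend to nearby times.
\end{itemize}
Then there is a covered deformation with arbitrarily close curves and with density arbitrarily close in $L^1$. Each of its cells, with its base, lies at each time arbitrarily near the closure of one of the rooms at an arbitrarily close time. The bases can be taken arbitrarily short.
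\end{lemma}

\begin{proof}
We first remove changes of the second kind. Let $\Omega$ be a room with port $p$, and let $p'$ be another open port on its boundary, separated from $p$ by a crosscut. Draw a tiny crosscut around $p'$. Since the deformation is coated, it cuts off a new room that misses $\supp\mu$. During a short time slide this tiny crosscut to the given one, through the part of $\Omega$ that contains $p'$. We regard it as one more wall. The room has now been split continuously.

If the given crosscut is a tiny one around $p$, the room left to $p$ misses $\supp\mu$ and can be discarded. This changes the port of $\Omega$. A change of the second kind is one change of port followed by finitely many splittings, and we perform them in turn within a short time. For the reverse change we reverse time.

Next we multiply $\mu$ by cutoffs that vanish near the walls. For each wall use a fixed smooth family of tubular coordinates, continued slightly in length and in time, and a cutoff of width $\e$ in the transversal coordinate. Written in these coordinates, the potential of the removed part is $O(\e)$ near the curves, with all derivatives in $z$ and $t$, because $\supp\mu$ stays away from the curves. We treat the walls one after another and apply Lemma \ref{perturb}(a). Now $\supp\mu$ is a union of compact subsets of the interiors of disjoint rooms, and we choose a cell in each room.
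\end{proof}

\section{From relaxed deformations to Jordan curves}

\subsection{The foot of a finger}

Near the boundary $u-H=Y^2$, where $Y$ is a smooth defining function of $\D$. To start a finger we change this into a multiple of $X^2Y^2$, which also vanishes on the transversal $X=0$. The next lemma does so with almost no increase of the Laplacian.

\begin{lemma}\label{foot}
For every $\e_0>0$ there is a smooth function $A(X,Y)\ge0$, equal to $1$ outside the unit disk and to $cX^2$ near the origin for some $c>0$, such that
$$0<(\p_X^2+\p_Y^2)(Y^2A)\le2+\e_0\qquad\text{for }(X,Y)\ne(0,0).$$
\end{lemma}

\begin{proof}
Let $\varrho^2=X^2+Y^2$ and $s=\log\varrho$. Take a smooth non-increasing function $\beta(s)$ with $|\beta'|\le1$, equal to $2$ near $-\infty$ and to $0$ for $s\ge0$. For $A_0=\exp(-\int_s^0\beta)$ we have
$$(\p_X^2+\p_Y^2)(Y^2A_0)=A_0\Bigl(2+\frac{Y^2}{\varrho^2}(\beta^2+4\beta+\beta')\Bigr).$$
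This lies between $A_0$ and $(2+6\beta)A_0$. We can choose $\beta$ so that $\beta\le\e_0/6$ wherever $A_0\ge1/7$, and then the upper bound holds everywhere.

Near the origin $A_0=c\varrho^2$. There we replace it by $c(X^2+\vartheta(s)Y^2)$, where $\vartheta$ passes from $0$ to $1$. The Laplacian becomes
$$c\bigl(2\varrho^2+12\vartheta Y^2+O(|\vartheta'|+|\vartheta''|)\varrho^2\bigr).$$
It lies in $(0,2)$ if the passage is slow and takes place at small $\varrho$.
\end{proof}

\subsection{The inductive step}

With a covered deformation we associate a compact set $\Gamma\subset\T\times S^1\times\C$. It consists of the points $(t,\theta,\gamma_t(\theta))$ and of the points $(t,\theta,z)$ such that, for some cell, $\gamma_t(\theta)$ lies in the base of $Q_t$ and $z\in Q_t$.

\begin{proposition}\label{step}
There is an absolute constant $c_0\in(0,1)$ with the following property. For every covered deformation with positive defect and every $\e>0$ there is another one, also with positive defect, such that
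\begin{itemize}
\item[\rm(i)] $\Gamma^{\rm new}$ lies in the $\e$-neighbourhood of $\Gamma$;
\item[\rm(ii)] at each time the new cells have diameter less than $\e$, and their bases correspond to arcs of $S^1$ shorter than $\e$;
\item[\rm(iii)] $a^{\rm new}(t)\le(1-c_0)a(t)+\e$, and the new cells have total area at most $2a(t)+\e$;
\item[\rm(iv)] $\rho^{\rm new}_t$ is weakly $\e$-close to $\rho_t$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to obtain these bounds with quantities that tend to $0$ with $\e$. Each step is carried out in all cells at once, and we describe it in one cell $Q_t$, $t\in J$. Let $a_Q(t)=\int_{Q_t}\mu_t\,dm$ be its original defect. The parameters are chosen in the order in which they appear: $n$, $N$, $\delta$, $h$, $\zeta_0$, $w$. All cutoffs are smooth and take values in $[0,1]$.

\emph{Step 1. Concentrating the defect.}
Near the ends of $J$ we have $\mu_t=0$ on $Q_t$. Shrinking the cell at those times, we find $t_-<t_+$ inside $J$ and $h_0>0$ such that $Q_t$ has diameter less than $\e$ and $a_Q(t)=0$ for $t\notin[t_-+h_0,\,t_+-h_0]$.

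Fix $\mu_*\in[\frac12,1)$ greater than $\max\mu$. In the coordinates $(x,y)$ of the cell, $\supp\mu_t$ lies in the interior of a square $[\beta,1-\beta]^2$. For large $n$ consider the stripes
$$\frac in\le x\le\frac in+\frac1n\Bigl(\frac{\mu_t(i/n,y)}{\mu_*}+\frac1n\Bigr),\qquad
\beta\le y\le1-\beta,\qquad\beta\le\frac in\le1-\beta .$$
Join them by a horizontal bar of thickness $1/n$ just below $y=\beta$. This gives a topological disk $Z_t$. As $n\to\infty$, the integral of a smooth function of $(t,z)$ against $\mu_*\one_{Z_t}dm$ tends to its integral against $\mu_t\one_{Q_t}dm$. The convergence holds with all $t$-derivatives, since up to $O(1/n)$ these are Riemann sums.

Replace $\mu_t$ in the cell by $\mu_*$ times a cutoff that equals $1$ near $Z_t$ and is supported in a very thin neighbourhood of it. Multiply also by a fixed cutoff in time, supported inside $J$ and equal to $1$ near $[t_-,t_+]$. The supports stay at a fixed distance from the curves, so Lemma \ref{perturb}(a) applies.

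Now replace the cell by a thin neighbourhood of $Z_t$, containing the new support, joined to $p(t)$ by a thin strip. We keep the notation $Q_t$, $\Phi_t$. Choose the chart $\Phi_t$ so that $p(t)$ is the middle of the base, the bottom and the two vertical sides together have diameter less than $\e$, and the square $\Pi=[\frac13,\frac23]^2$ is mapped onto nearly all of $Z_t$. Then for $t\in[t_-,t_+]$
\begin{equation}\label{concentrated}
\mu_t=\mu_*\ \text{ near }\Phi_t(\Pi),\qquad
|\Phi_t(\Pi)|\ge a_Q(t)-\e,\qquad|Q_t|\le2a_Q(t)+\e .
\end{equation}
By approximation we may take $\Phi_t$ real-analytic near $\Pi$, uniformly in $t$. The function $u_t$ is also real-analytic there, since $\Delta u_t=(1-\mu_*)\sigma$.

\emph{Step 2. The teeth.}
Take a large $N$, so that in particular the squares of side $1/N$ and the strips $x\le2/N$ and $x\ge1-2/N$ have images of diameter less than $2\e$. The \emph{teeth} at time $t$ are the arcs
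$$x=k/N,\qquad0\le y\le1-\tfrac1{2N},\qquad k=1,\dots,N-1 .$$
Fix a cutoff $\chi_*(y)$, independent of $N$, equal to $1$ on $[\frac13,\frac23]$ and supported very near this interval. If $k/N\in[\frac13,\frac23]$, we attach to the tooth the rectangle
$$W=\{|x-k/N|\le\tfrac1{3N},\ y\in\supp\chi_*\}.$$
For the other teeth $W=\emptyset$.

Using Lemma \ref{perturb}(a), add to $\mu$ a small non-negative function so that
$$\mu_t>0\quad\text{on }\ \Phi_t\bigl([\tfrac1{2N},1-\tfrac1{2N}]\times[0,1-\tfrac1{4N}]\bigr),\qquad t\in[t_-,t_+].$$
We take this function to vanish in a neighbourhood of $\Phi_t(\Pi)$ that is independent of $N$ and contains the rectangles. Within $\overline\D_t$ it is supported in the cell, away from the top, the vertical sides and the ends of $J$.

In the port take for $\xi$ the Euclidean arc length along the envelope and for $\eta$ the signed distance to it. Then $R\subset\{\eta\le0\}$ locally and $p(t)=(\xi(t),0)$ with $\xi'>0$. For small $\delta$ the functions
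$$\xi_k(t)=\xi(t)+\delta\Bigl(k-N\frac{t-t_-}{t_+-t_-}\Bigr),\qquad t\in[t_-,t_+],$$
are strictly increasing, and
\begin{equation}\label{feet}
\xi(t_-)+\delta\le\xi_k(t)\le\xi(t_+)-\delta .
\end{equation}
Change the chart within $\{y<\frac1{2N},\ \mu>0\}$ so that the $k$-th tooth begins with the segment $\xi=\xi_k(t)$, $\eta\le\delta$. The curve $\gamma_t$ is tangent to the envelope at $p(t)$. Hence the foot of the tooth has $\eta=O(\delta^2)$, and the tooth meets the curve at an angle $\pi/2+O(\delta)$.

\emph{Step 3. A nearly harmonic function along a tooth.}
Fix a time $\tau\in[t_-,t_+]$ and a tooth $\alpha$ at this time, with foot $o$. Near $o$ put $Y=\sqrt{u_\tau-H}$. Let $X$ be the positive multiple of $\xi-\xi_k(\tau)$ with $|\nabla X|=|\nabla Y|$ at $o$. Near $o$ replace $u_\tau$ by
$$u^*=H+Y^2A(X/\delta',Y/\delta').$$
Here $A$ is given by Lemma \ref{foot}, and $\delta'$ is a fixed small multiple of $\delta$ such that $u^*=u_\tau$ outside the disk of radius $\delta/4$ about $o$.

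In the variables $X/\delta'$, $Y/\delta'$ the coefficients of $\delta'^2L$ differ by $O(\delta)$ from those of $\frac12(1-\mu_\tau(o))$ times the flat Laplacian. Near the origin the first and second derivatives of $X^2Y^2$ are bounded by a multiple of its flat Laplacian. Also $\mu_\tau(o)$ has a positive lower bound independent of $\delta$. So, choosing first $\e_0$ and then $\delta$, we get $0<Lu^*<1$ in the modified region and along $\alpha$, except at $o$.

On an initial piece of $\alpha$, whose length is a fixed multiple of $\delta$, the function $u^*-H$ vanishes with its gradient. For small $\delta$ this piece reaches the region $\eta>0$, which is outside $R$.

Choose a smooth function $\Psi$ near $\alpha\cup W\cup\supp(u^*-u_\tau)$ with these properties:
\begin{itemize}
\item $\Psi=H$ near $\p\D_\tau$ and near this initial piece, slightly shortened;
\item $\Psi=u^*$ and $\nabla\Psi=\nabla u^*$ on $\alpha$, and $\Delta\Psi$ vanishes to infinite order on $\alpha$;
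\item $\Psi$ is harmonic near $W$.
\end{itemize}
For this purpose, and in Step 5, $\alpha$ is prolonged slightly beyond its tip. To find $\Psi$, solve the Cauchy problem for the Laplace equation formally along $\alpha$ and apply Borel's lemma. Near $\Pi$ the data are analytic, so the Cauchy--Kovalevskaya theorem gives a true solution in a strip whose width is independent of $N$. For large $N$ this strip contains $W$. A partition of unity joins these functions, since their jets on $\alpha$ agree.

Put $q=u^*-\Psi$. It vanishes on $\alpha\setminus\{o\}$ to exactly second order, because $Lq=Lu^*>0$ there. Extend $Y$ to a function that increases along $\alpha$ with non-zero derivative and depends only on $y$ for $y\ge\frac2{3N}$. Redefine $X=\pm\sqrt q/Y$. Then $(X,Y)$ are smooth coordinates near $\alpha$, in which
\begin{equation}\label{normal}
q=X^2Y^2,\qquad\D_\tau=\{Y>0\},\qquad\alpha=\{X=0,\ 0\le Y\le\ell\}.
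\end{equation}
Near $W$ we also have
\begin{equation}\label{bulk}
q=E^2\,(x-k/N)^2,\qquad2E^2|\nabla x|^2=1-\mu_*+O(1/N),
\end{equation}
where $E>0$ is bounded in $C^2$ independently of $N$. All choices in this step can be made smoothly in $\tau$.

\emph{Step 4. Freezing the potential near a tooth.}
Let $(\D',u',\Psi')$ be close to $(\D_\tau,u_\tau,\Psi)$, and let $u'-\Psi'$ vanish with its gradient on $\p\D'$ where it is defined. Near the tooth take a diffeomorphism $T$ from $\overline{\D'}$ to $\overline{\D}_\tau$ that is close to the identity, changes only $\eta$, and is the identity outside a fixed narrow collar of the boundary. Put
\begin{equation}\label{freeze}
u^\flat=u'+\chi\,(\Psi'+q\circ T-u').
\end{equation}
Here $\chi$ is a cutoff equal to $1$ near $\alpha\cup W\cup\supp(u^*-u_\tau)$ and supported close to this set. The function $u^\flat$ has the same Cauchy data on $\p\D'$ as $u'$, and it is close to $u^*$. Writing again $X,Y$ for $X\circ T$, $Y\circ T$, we have $u^\flat=\Psi'+X^2Y^2$ near $\alpha$. Near the foot
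$$L(X^2Y^2)=2Y^2|\nabla X|^2+2X^2|\nabla Y|^2+8XY\,\nabla X\cdot\nabla Y+O\bigl((|X|+|Y|)^3\bigr).$$
This is positive except at the foot, since the two gradients are nearly orthogonal.

We apply this first to $(\D_t,u_t,\Psi)$. By compactness there is $h>0$ such that, for all teeth and all $|t-\tau|\le3h$,
\begin{equation}\label{strict}
0<Lu^\flat<1\quad\text{on }\supp\chi,\text{ except at the foot.}
\end{equation}
We take $h$ so small that $\Psi=H$ near $\p\D_t\cap\supp\chi$ for these $t$, and that the sets $\supp\chi$ for different $k$ are disjoint when their times $\tau$ differ by at most $6h$. We also require that $3h<h_0$, that $\xi(t)$ vary by less than $\delta/4$ in time $3h$, and that $(t_+-t_-)/h$ be a large odd integer.

Cover $[t_-,t_+]$ by the \emph{windows}
$$I_j=[t_-+2jh,\ t_-+(2j+3)h].$$
Consecutive windows overlap for a time $h$, and other pairs are disjoint. For each $j$ and each $k\equiv j\pmod2$ select the $k$-th tooth at some time $\tau\in I_j$. Since the $\xi_k$ are strictly increasing, we can make all the resulting numbers $\xi_k(\tau)$ distinct. A selected tooth is a fixed arc in the plane, and it will be used only during its window.

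\emph{Step 5. The new Riemann surface.}
Number the selected teeth as $\alpha_i$, with rectangles $W_i$ and functions $\Psi_i$. Let $s_i$ be a subsegment of the initial piece of $\alpha_i$ that runs from the foot to a point $z_i$ with $\eta>0$. We regard the $s_i$ as subsets of the ports, and so of $S$. They are disjoint, and $z_i\notin R$.

Take a thin neighbourhood $S_0$ of $R\cup\bigcup s_i$ in $S$. For each $i$ take a separate copy of a thin plane neighbourhood of $\overline{\alpha_i\setminus s_i}\cup W_i$. Near $z_i$ let these two neighbourhoods be strips of equal width overlapping in a small square, and glue them along this square only. We obtain a Riemann surface $S'$ spread over the plane. Different teeth lie on different sheets, even when their projections cross.

The functions $H$ and $\Psi_i$ form one smooth function $\hat\Psi$ on $S'$. Its Laplacian vanishes on $S_0$ and near the $W_i$, and vanishes to infinite order on the $\alpha_i$. We correct it in the manner of \cite{HW}. For small $w>0$ let $\chi^w$ be a standard cutoff, equal to $1$ within distance $\sqrt w$ of the teeth and to $0$ beyond distance $2\sqrt w$. Then $\chi^w\Delta\hat\Psi\to0$ in $C^\infty$ as $w\to0$. Solve $\Delta\psi_w=\chi^w\Delta\hat\Psi$ with zero boundary values in a fixed smooth relatively compact open set containing $R$, the teeth and the rectangles. Then $\psi_w\to0$, and
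$$H_w=\hat\Psi-\psi_w$$
is harmonic in a fixed neighbourhood of $R\cup\bigcup s_i\cup\bigcup W_i$ and within distance $\sqrt w$ of the teeth. This open set is the new surface, and $H_w$ is the new harmonic function.

Lemma \ref{perturb}(a) gives a relaxed deformation $(\D'_t,u'_t)$ with the function $H_w$ and the same $\mu$. It tends to $(\D_t,u_t)$ as $w\to0$.

For a selected tooth consider the union of $\alpha\cup W$ with the arcs $\p\D_t\cap\supp\chi$, for $t$ in its window. This compact plane set lifts to $S'$. Subtracting from $\Psi$ the function $\psi_w$ times a fixed cutoff, we get a plane function $\Psi'$ that equals $H_w$ in a fixed neighbourhood of this set and tends to $\Psi$. Apply (\ref{freeze}) to $(\D'_t,u'_t,\Psi')$. For small $w$ the inequalities (\ref{strict}) still hold: in a fixed neighbourhood of the foot because $\Psi'$ is harmonic there, and elsewhere by continuity.

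\emph{Step 6. Growing the fingers.}
Fix a selected tooth, and let $t$ lie in its window. Let $\omega$ be a smooth convex function that vanishes exactly on $(-\infty,0]$. Take cutoffs $\chi_0,\chi_1$ supported in a thin neighbourhood of $\alpha$, with $\chi_1=1$ near $\alpha$ and $\chi_0=1$ near $\supp\chi_1$. For $s\in[-1,\ell]$ and a small $\zeta_0>0$ put
$$\zeta=\zeta_0\,\omega(Y-s),\qquad r=Y\sqrt{X^2+\chi_0^2\zeta^2}.$$
The function $\Psi'+r^2$ is continued by $u^\flat$ outside $\supp\chi_0$. We choose the neighbourhood and then $\zeta_0$, independently of the small number $w$, so that
\begin{equation}\label{two}
0<L(\Psi'+r^2)<1,\qquad 0<2|\nabla r|^2<1\quad\text{on }\supp\chi_1\cap\{r>0\},
\end{equation}
and so that the first pair of inequalities holds on all of $\supp\chi$, except at the foot when $s\ge0$.

Let us check that this is possible. Away from the foot the first pair follows from (\ref{strict}) for small $\zeta_0$. Near the foot the added term $G(Y)=Y^2\zeta^2$ satisfies $0\le G'\le YG''$. Hence $LG=G''|\nabla Y|^2+G'LY\ge0$, with strict inequality at the foot if $s<0$. For the second pair, $\p_Yr>0$ where $r>0$, and $|\nabla r|\le Y|\nabla X|+O(|X|+\zeta_0)$. On $\alpha$ we have $2Y^2|\nabla X|^2=Lu^\flat<1$, which gives the upper bound.

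For $\lambda\in[0,1]$ remove the set $\{r\le\lambda w\chi_1\}\cap\supp\chi_1$ from $\D'_t$, and on the rest put
\begin{equation}\label{finger}
u=\Psi'+(r-\lambda w\chi_1)^2 .
\end{equation}
We use the values $s=-1$, $0\le\lambda\le1$, and the values $\lambda=1$, $-1\le s\le\ell$. We claim that (\ref{relaxed}) holds for these values when $w$ is small.

Where $\chi_1$ is not locally equal to $1$, the quantity $X^2+\zeta^2$ is bounded below. There (\ref{finger}) and the new boundary are small smooth perturbations of $\Psi'+r^2$ and the old boundary. Where $\chi_1=1$, the function $r$ increases in $Y$, strictly where it is positive. So the whole new boundary is a graph over $X$ that depends smoothly on $t$, $s$ and $\lambda$. We parametrize it through its projection to the old boundary along the lines $X={\rm const}$.

Outside any fixed neighbourhood of the old boundary, the removed set lies within $O(w)$ of the prolonged tooth. So it lifts to the new surface, $\Psi'=H_w$ near it, and $u$ has the right Cauchy data.

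It remains to bound $Lu$ where $\chi_1=1$. There
\begin{equation}\label{convex}
L(r-\lambda w)^2=\Bigl(1-\frac{\lambda w}r\Bigr)L(r^2)+\frac{\lambda w}r\cdot2|\nabla r|^2 .
\end{equation}
At points where $L\Psi'=0$ this is a convex combination of the two quantities in (\ref{two}), so $0<Lu<1$ up to the new boundary. At points where $L\Psi'\ne0$ the coordinate $Y$ is bounded below and the distance to the prolonged tooth is at least $\sqrt w$. Hence $r\ge c\sqrt w$ and $Lu=L(\Psi'+r^2)+O(\sqrt w)$. These points are away from the foot, so again $0<Lu<1$. This proves the claim.

When $\lambda=1$ and $s=\ell$, the finger runs along the whole tooth, and we can widen it in $W$, where $r=\sqrt q$. Fix a cutoff $\chi_2$ supported in $(-\frac13,\frac13)$ and equal to $1$ on $[-\frac14,\frac14]$. Put $v=N(x-k/N)$ and replace $w\chi_1$ by
$$w\chi_1+\lambda'\kappa N^{-1}E\,\chi_2(v)\chi_*(y),\qquad0\le\lambda'\le1 ,$$
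where $0<\kappa<\frac14$. The two sides of the finger remain smooth graphs over $y$. By (\ref{bulk}), up to an error that tends to $0$ with $w$,
$$Lu=\frac{1-\mu_*}2\,\p_v^2\bigl(|v|-\lambda'\kappa\chi_2(v)\chi_*(y)\bigr)^2+O(1/N)
=(1-\mu_*)(1+O(\kappa))+O(1/N).$$
The constant in $O(\kappa)$ is absolute. Fix an absolute $\kappa$ for which the factor $1+O(\kappa)$ lies in $[\frac12,\frac32]$. Since $0<1-\mu_*\le\frac12$, we get $0<Lu<1$, provided $N$ was taken large enough in Step 2.

During the first $h/4$ of the window we do the following, in order.
\begin{enumerate}
\item Interpolate linearly from $u'_t$ to $\Psi'+r^2$ with $s=-1$.
\item Raise $\lambda$ from $0$ to $1$.
\item Raise $s$ from $-1$ to $\ell$.
\item Raise $\lambda'$ from $0$ to $1$.
\end{enumerate}
The parameters vary smoothly and are constant near the junctions. The finger then rests, and during the last $h/4$ of the window we reverse the process. Modifications present at the same time have disjoint supports. So we obtain a relaxed deformation, and its defect is positive.

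\emph{Step 7. New ports and cells.}
Away from the foot $T$ is the identity. There the two sides of a resting finger are fixed arcs. They lie on a sheet that is visited only by this finger, and the finger at all other times is contained in the resting one. By Lemma \ref{ports} we can create ports at any finitely many points of these sides, open during almost the whole period of rest.

As walls we take the arcs $x=k/N$ for $2\le k\le N-2$, and the arcs $y=l/N$, $0<l<N$, between the first and the last of them. We displace the walls by $O(h)$ so that, near a selected set $\alpha\cup W$ and during its window, they stay in their positions at the corresponding time $\tau$. Then a finger meets its own vertical wall in an initial segment, and meets a horizontal wall, if at all, in a segment that contains the point of the tooth. So the walls cut the part of the cell outside the fingers into continuously varying Jordan domains of diameter $O(\e)$.

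Each of these domains is adjacent to an odd tooth and to an even tooth. For each window we give it a new port on the adjacent finger of that window. During $[t_-+h,\,t_+-h]$ these domains are our rooms. They change ports in the middle of each overlap of windows, when both sets of fingers are at rest.

For $t\le t_-+h$ and for $t\ge t_+-h$ the whole cell, less the fingers, has diameter $O(\e)$, and we take it as one room. For these two rooms we use thin rectangles about the parts $\xi\le\xi(t_-)+\delta/2$ and $\xi\ge\xi(t_+)-\delta/2$ of the old envelope. By (\ref{feet}) no finger affects them, so they are still ports.

Now apply Lemma \ref{perturb}(b) and then Lemma \ref{cover}. The result is a covered deformation that satisfies (ii). The fingers and the new cells lie in the old cells and are attached to their bases, up to arbitrarily small errors. This gives (i), and with (\ref{concentrated}) it gives the second part of (iii).

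By (\ref{green}) with $g=1$, the fingers do not change $\int\rho_t\,dm=|\D_t|-a(t)$. So the defect drops by their area. For $t\in[t_-+h,\,t_+-h]$ all the fingers of one parity are at rest. Inside $\Pi$ they have width at least $2\kappa/N$ and spacing $2/N$. For large $N$ and small $h$ their area is therefore at least $\frac\kappa2|\Phi_t(\Pi)|\ge\frac\kappa2(a_Q(t)-\e)$. At other times $a_Q(t)=0$. Summing over the cells gives the first part of (iii) with $c_0=\kappa/2$.

Finally, extend the function $u_t$ of Step 6 by $\Psi'$ over the fingers. The difference $u_t-u'_t$, extended by zero outside $\D'_t$, is $C^1$, and the change of density in that step is $L(u_t-u'_t)$. This difference is uniformly as small as we wish, by the choice of $N,\delta,h,\zeta_0,w$. The changes of density in the other steps are also weakly small. This proves (iv).
\end{proof}

\subsection{Passage to the limit}

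\begin{theorem}\label{limit}
For every covered deformation with positive defect and every $\e>0$ there is a deformation $\gamma_t$, $t\in\T$, by Jordan curves of zero area that preserves the interior moments. Its graph lies in the $\e$-neighbourhood of $\Gamma$, and $\one_{\D_t}$ is weakly $\e$-close to $\rho_t$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{step} repeatedly, with numbers $\e_n<1/n$ such that $\sum\e_n<\e$. We get covered deformations with curves $\gamma^n$, sets $\Gamma_n$, densities $\rho^n$ and defects $a_n$. By (iii), $a_n\to0$ uniformly.

The cells are disjoint and meet the curves only in their bases. Hence, by (ii), (iii) and compactness, every sufficiently small compact neighbourhood $G_n$ of $\Gamma_n$ has three properties.
\begin{itemize}
\item Two points of $G_n$ with the same $(t,\theta)$ have $|z-z'|<1/n$.
\item Two points of $G_n$ with the same $(t,z)$ have $|\theta-\theta'|<1/n$.
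\item For each $t$, the set of $z$ such that $(t,\theta,z)\in G_n$ for some $\theta$ has area less than $2a_{n-1}(t)+1/n$.
\end{itemize}
We choose $\e_{n+1}$ after $G_n$. By (i) we can then arrange that $G_{n+1}\subset G_n$. We start from a compact neighbourhood $G_0$ of $\Gamma$ that lies in its $\e$-neighbourhood and has no points with $z\in{\sf B}$.

By the first property $\gamma^n$ converges uniformly to a continuous map $\gamma$, whose graph lies in every $G_n$. By the second, each $\gamma_t$ is injective. By the third, it has zero area. Winding numbers show that $\one_{\D^n_t}\to\one_{\D_t}$ off the curve $\gamma_t$, and that ${\sf B}\subset\D_t$. Since $a_n\to0$, we get $\rho^n_t\to\one_{\D_t}$ in $L^1$. The interior moments of $\rho_t^n$ do not depend on $t$, so neither do those of $\D_t$. The weak estimate follows by summing (iv).
\end{proof}

\section{Flexibility in the inverse potential problem}

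\subsection{The general case}

A weak limit of moment-preserving deformations in a fixed annulus is a family of densities with values in $[0,1]$ and constant moments. The next theorem says that every continuous family of this kind occurs.

\begin{theorem}\label{hprinciple}
Let $\rho_t:\C\to[0,1]$, $t\in[0,1]$, be a weakly continuous family of measurable functions, equal to $1$ for $|z|<r_0$ and to $0$ for $|z|>r_1$, where $0<r_0<r_1$. Suppose that
$$\int(\rho_t-\rho_0)\,z^k\,dm=0$$
for all $t$ and all $k\ge0$ (respectively, all $k\le0$). Then there is a sequence of deformations by Jordan curves of zero area, lying in a fixed annulus, such that each of them preserves the interior (respectively, exterior) moments and
$$\one_{\D^n_t}\to\rho_t\quad\text{weakly, uniformly in }t.$$
\end{theorem}

\begin{proof}
The exterior case reduces to the interior one by inversion, with the density $1-\rho_t(1/z)$. Take ${\sf B}=\{|z|\le r_0/4\}$ and extend $\rho_t$ to an even function of $t$ with period $2$. Convolve $\sigma\rho_t$ with a narrow kernel in $t$ and a narrow radial kernel in $z$, and call the result $\sigma\tilde\rho_t$. By the mean value property the moments of $\tilde\rho_t$ are constant.

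In the disk $\D=\{|z|<2r_1\}$ put
$$\mu_t=\chi\cdot\bigl(1-\e-(1-2\e)\tilde\rho_t\bigr),$$
where the cutoff $\chi$ vanishes for $|z|\le r_0/2$ and equals $1$ for $|z|\ge3r_0/4$. If the kernels are narrow enough, then $0\le\mu_t<1$, and $\tilde\rho_t$ is independent of $t$ where $\chi\ne1$. So $(1-\mu_t)\one_\D$ has constant moments, and for small $\e$ it is weakly close to $\rho_t$. Let $u_t$ be its potential. Outside $\D$ it is a harmonic function $H$ that does not depend on $t$.

Near $\p\D$ the density equals $\e\one_\D$. By the Cauchy--Kovalevskaya theorem there is an analytic function $v$ near $\p\D$ with $Lv=\e$ and zero Cauchy data on $\p\D$. Then $u_t-v\one_\D$ continues $H$ harmonically across $\p\D$. We have obtained a relaxed deformation with the fixed curve $\p\D$, where $S$ is a thin annulus about this circle.

Cut the annulus $r_0/3<|z|<2r_1$ into two halves by radial walls. On each half of $\p\D$ use Lemma \ref{ports} to create ports that are open during overlapping intervals covering $\T$. The two halves are then rooms that change their ports from time to time. It remains to apply Lemma \ref{perturb}(b), Lemma \ref{cover} and Theorem \ref{limit}.
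\end{proof}

If $\rho_t$ depends on $t$, the deformations in Theorem \ref{hprinciple} are non-trivial for large $n$. Non-trivial deformations can also be confined to any neighbourhood of a given curve.

\begin{theorem}\label{dense}
Let $\gamma:S^1\to\C^*$ be a Jordan curve surrounding $0$, and let $\e>0$. There is a non-trivial deformation by Jordan curves of zero area that preserves the interior moments and satisfies $|\gamma_t(\theta)-\gamma(\theta)|<\e$ for all $t$ and $\theta$. The same holds for the exterior moments.
\end{theorem}

\begin{proof}
Approximating $\gamma$ by a level curve of its conformal map, we may assume that it is a smoothly parametrized analytic curve. As in the previous proof, the exterior potential of its interior continues harmonically across it. This gives a time-independent relaxed deformation with $\mu=0$.

By Lemma \ref{perturb}(a) we may replace $\mu$ by a small time-independent bump function, supported in a tiny disk centred on the curve and positive near the centre. Then add $\lambda(t)\psi(z)$ to $u$, where $\lambda$ is not constant and $\psi\ne0$ is small and compactly supported in $\D\cap\{\mu>0\}$. The curve is still fixed, but the density now depends on $t$.

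As a room take the intersection of $\D$ with a slightly larger disk, with ports given by Lemma \ref{ports}. Apply Lemma \ref{perturb}(b), Lemma \ref{cover} and Theorem \ref{limit}, with errors much smaller than the variation of the density in the weak metric. The resulting deformation is non-trivial. It stays within $\e$ of $\gamma$, because the room is tiny.
\end{proof}

\begin{corollary}
Every uniform neighbourhood of a Jordan curve surrounding $0$ contains a continuum of curves bounding distinct domains with the same moments $t_0,t_1,t_2,\dots$. The same holds for $t_0,v_1,v_2,\dots$.
\end{corollary}

{\bf Remark.} The common moments of these domains are close to those of the given curve, but need not equal them. There is no conflict with the local uniqueness proved in \cite{NZ}, which concerns smooth deformations. By Corollary \ref{rigid}, none of our non-trivial deformations is H\"older continuous in $t$ with exponent greater than $1/2$. For $\sigma=1$ both sides of (\ref{quad}) scale in the same way under dilations. Dilating one non-trivial deformation therefore shows that the power $2$ in (\ref{quad}) cannot be increased.

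\subsection{An example and the tau-function}

Let $\sigma=1$ and let $r_0$ be small. Let ${\sf A}_0$ be the annulus $r_0<|z|<1$, and let ${\sf A}_1$ be a concentric annulus of the same area that lies outside the unit disk, as far away as we wish. The densities
$$\rho_t=\one_{\{|z|<r_0\}}+(1-t)\one_{{\sf A}_0}+t\,\one_{{\sf A}_1}$$
are axially symmetric and have constant mass. So they satisfy both versions of the hypothesis of Theorem \ref{hprinciple}.

For functions with values in $[0,1]$ and uniformly bounded supports, weak convergence to an indicator function implies convergence in $L^1$. Hence there is a Jordan domain, arbitrarily close in area measure to the unit disk, that can move almost all of its mass into ${\sf A}_1$. During the motion it remains a Jordan domain, and its potential near infinity does not change. With the other version of the theorem, all the Toda times $t_0,t_1,t_2,\dots$ stay fixed instead.

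The dispersionless tau-function is given by the integral
$$F=-\frac1{\pi^2}\iint_{\D}\iint_{\D}\log\bigl|z^{-1}-\zeta^{-1}\bigr|\,d^2z\,d^2\zeta$$
(see \cite{NZ}), which makes sense for any Jordan domain.

\begin{proposition}
For $\sigma=1$ there is a deformation along which all the times $t_0,t_1,t_2,\dots$ are constant, while $F$ is continuous and not constant.
\end{proposition}

\begin{proof}
The integral extends to densities with values in $[0,1]$ supported in a fixed disk. It is weakly continuous on this set, since its kernel is square integrable. For an axially symmetric density, averaging over the angles gives
$$F=\frac1{\pi^2}\iint\iint\rho(z)\rho(\zeta)\,\log\min(|z|,|\zeta|)\,d^2z\,d^2\zeta .$$
This increases strictly when the mass of ${\sf A}_0$ is moved outwards to ${\sf A}_1$. So $F(\rho_1)>F(\rho_0)$. For the deformations of Theorem \ref{hprinciple} that preserve the exterior moments, it follows that $F(\D^n_1)>F(\D^n_0)$ when $n$ is large. The curves have zero area, so $\one_{\D^n_t}$ is continuous in $L^1$ and $F(\D^n_t)$ is continuous in $t$.
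\end{proof}

Thus on the space of all Jordan domains the tau-function is not a function of the Toda times, even locally.

\end{document}
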